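\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Open Question}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\poly}{n^{\Oh(1)}}
\newcommand{\LDC}{\textsc{Long Dirac Cycle}}
\newcommand{\LC}{\textsc{Longest Cycle}}
\newcommand{\fw}[1]{\overrightarrow{#1}}
\newcommand{\bw}[1]{\overleftarrow{#1}}

\title{A Short Proof of the Algorithmic Extension of Dirac's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dirac's theorem guarantees a cycle of length at least $\min\{2\delta(G),n\}$ in a $2$-connected $n$-vertex graph $G$. Fomin, Golovach, Sagunov, and Simonov showed that one can search beyond this guarantee: for every vertex set $B$ and every $k\ge 0$, the existence of a cycle of length at least $\min\{2\delta(G-B),n-|B|\}+k$ can be decided in time $2^{\Oh(k+|B|)}\poly$. Their proof develops two graph decompositions and two auxiliary algorithms for paths and cycles through prescribed vertices.

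We give a short proof of the full theorem that needs none of these. The algorithm is deterministic, is not recursive, and outputs the cycle. It relies only on Menger's theorem, perfect hash families, and an algorithm for \LC{} parameterized by the length of the cycle.
\end{abstract}

\section{Introduction}

Large minimum degree forces a long cycle. The classical statement of this kind dates from 1952.

\begin{theorem}[Dirac \cite{Dirac}]\label{thm:dirac}
A $2$-connected graph $G$ on $n$ vertices has a cycle of length at least $\min\{2\delta(G),n\}$.
\end{theorem}

The theorem says nothing about slightly longer cycles, and a single vertex of small degree ruins its bound. Fomin, Golovach, Sagunov, and Simonov \cite{FGSS} addressed both issues through the following problem.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\LDC{} parameterized by $k+|B|$

\smallskip
\emph{Input:} An $n$-vertex graph $G$, a set $B\subsetneq V(G)$, and an integer $k\ge0$.

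\emph{Question:} Is there a cycle of length at least $\min\{2\delta(G-B),\,n-|B|\}+k$ in $G$?
\end{minipage}}
\end{center}

\begin{theorem}[\textbf{Main Theorem}, \cite{FGSS}]\label{thm:main}
There is a deterministic algorithm that solves \LDC{} on $2$-connected graphs in time $2^{\Oh(k+|B|)}\poly$. When the answer is yes, it also returns such a cycle.
\end{theorem}

The original proof is long. It begins with an algorithm for long cycles through two given vertices. This is used in a recursive algorithm for $(s,t)$-paths above the Erd\H{o}s--Gallai bound, which rests on the \emph{Erd\H{o}s--Gallai decomposition}. The path algorithm is then applied to the parts of a second structure, the \emph{Dirac decomposition}. Both decompositions are defined on refinements of the graph that account for $B$. Two further algorithms, based on the theorems of Bondy and Chv\'atal and of Nash-Williams, handle small vertex covers and almost Hamiltonian graphs.

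We give a new proof of Theorem~\ref{thm:main}. One lemma on detours (Lemma~\ref{lem:detour}) and one rerouting lemma (Lemma~\ref{lem:two}) take the place of the two decompositions and the two auxiliary algorithms. One dynamic program (Lemma~\ref{lem:template}) serves both remaining cases. We use no result of \cite{FGSS} and no theorem on Hamiltonicity or circumference, not even Theorem~\ref{thm:dirac}.

\medskip\noindent\textbf{Related work.}
We know of no proof of Theorem~\ref{thm:main} other than the one in \cite{FGSS}. Special cases have separate proofs. Jansen, Kozma, and Nederlof \cite{JKN} earlier decided Hamiltonicity when $\delta(G)\ge n/2-k$, and when all but $k$ vertices have degree at least $n/2$. Ning and Yuan \cite{NY} used a stability theorem to recognize cycles of length at least $\min\{2\delta(G)+2,n\}$.

Several of our ideas have earlier sources. From \cite{FGSS} we keep the division into three situations: a small vertex cover, an almost Hamiltonian graph, and dense parts behind a small separator. The counting of arcs in Lemma~\ref{lem:detour}, the counting of intervals in Claim~\ref{cl:step}, and the first case of Lemma~\ref{lem:two} also have counterparts there. The later approximation algorithm of the same authors \cite{FGSSapx} uses $2$-vertex separators and runs a black-box algorithm on a compressed graph, as we do in Section~\ref{sec:split}. Its compression is built from nested Erd\H{o}s--Gallai decompositions.

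Adding edges and later exchanging them away is the method of Bondy and Chv\'atal \cite{BC}. Color coding \cite{AYZ} is used in \cite{JKN,FGLPSZ,FGSS} to find the few exceptional edges of a long cycle. The three-edge exchanges in Claim~\ref{cl:step} are of the kind used by McDiarmid and Yolov \cite{MY}. Closing a maximal path into a cycle and attaching it by disjoint paths goes back to \cite{Dirac,EG}. Finally, Section~\ref{sec:detours} gives coarse, algorithmic relatives of known facts about $3$-connected graphs: the theorems of Voss and Zuluaga \cite{VZ} and Jung \cite{Jung} on dominating cycles, and that of Enomoto \cite{Enomoto} on long paths.

\section{Overview of the proof}\label{sec:overview}

It is convenient to remove the minimum from the problem. An \emph{instance} is a tuple $(G,B,d,k)$ with $B\subsetneq V(G)$, integers $d,k\ge0$, and $\delta(G-B)\ge d$. The vertices outside $B$ are \emph{good}, so each good vertex has at least $d$ good neighbors. A \emph{solution} is a cycle of length at least $2d+k$. To \emph{solve} an instance is to find a solution or to report correctly that there is none.

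The first two ingredients need no connectivity. In both, $r$ is a positive integer.

\begin{theorem}\label{thm:vc}
Given a vertex cover $S\supseteq B$ of $G$ with $|S|\le d+r$, an instance can be solved in time $2^{\Oh(r)}\poly$.
\end{theorem}

\begin{theorem}\label{thm:dense}
An instance with $|B|\le r$ and $n\le 2d+2r$ can be solved in time $2^{\Oh(r)}\poly$.
\end{theorem}

These correspond to two intermediate theorems of \cite{FGSS}, and we prove them by a common method. We add to $G$ a complete bipartite graph or at most two cliques, chosen so that a solution has only $\Oh(r)$ edges outside the added graph. Color coding finds a long cycle in the enlarged graph. Its artificial edges are then removed one at a time.

For the other two ingredients, put
\[p=k+|B|+4.\]
An instance is \emph{large} if $G$ is $2$-connected and $d\ge 10p$.

\begin{definition}[\textbf{Pieces}]
A \emph{piece} is the vertex set of a component of $G-\{s,t\}$, for some distinct vertices $s$ and $t$, that contains a good vertex. An instance is \emph{split} if, for some $s$ and $t$, two components of $G-\{s,t\}$ are pieces.
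\end{definition}

\begin{theorem}\label{thm:nonsplit}
Given a large instance that is not split, in polynomial time one can find a solution, find a vertex cover $S\supseteq B$ with $|S|\le d+p$, or conclude that $n\le 2d+p$.
\end{theorem}

\begin{theorem}\label{thm:split}
A large split instance can be solved in time $2^{\Oh(p)}\poly$.
\end{theorem}

Theorem~\ref{thm:nonsplit} is proved by lengthening a cycle through detours. The same detours show that an inclusion-minimal piece of a split instance either yields a solution or has fewer than $d+p$ vertices. In the latter case Theorem~\ref{thm:dense} finds the longest path through the piece. We take a maximal family of nonadjacent minimal pieces and replace each by this path, shortened by $d-10p$. A cycle through exactly two of them then needs length only $20p+k$, so one call to \LC{} finds it. That call might return a cycle through fewer than two of the pieces. The key step, Lemma~\ref{lem:two}, turns any such cycle into a solution.

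\section{Preliminaries and classical tools}

\noindent\textbf{Notation.}
Graphs are finite and simple. The length of a cycle $C$ is $|C|$, and $N(K)$ is the set of vertices outside $K$ with a neighbor in $K$. We identify components with their vertex sets. An \emph{$A$--$Z$ path} meets $A$ exactly in its first vertex and $Z$ exactly in its last; it may have length zero.

On an oriented cycle $C$, the successor and predecessor of $v$ are $v^+$ and $v^-$, and $A^+=\{v^+: v\in A\}$. We write $u\fw{C}v$ and $u\bw{C}v$ for the forward and backward arcs from $u$ to $v$. Let $u$ and $w$ be distinct vertices of $C$ such that $u^+w^+$ is an edge. We use two standard moves.
\begin{itemize}
\item[(M1)] If $uw$ is an edge, then $u\,w\bw{C}u^+\,w^+\fw{C}u$ is a cycle on $V(C)$.
\item[(M2)] If $z\notin V(C)$ is adjacent to $u$ and $w$, then $u\,z\,w\bw{C}u^+\,w^+\fw{C}u$ is a cycle on $V(C)\cup\{z\}$.
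\end{itemize}

\noindent\textbf{Classical results.}
In a graph of minimum degree $j\ge2$, extending a path greedily produces a cycle of length greater than $j$. In a $2$-connected graph, a cycle through any two given vertices can be found in polynomial time, and each component $K$ left after deleting two vertices $s,t$ has $N(K)=\{s,t\}$. We need Menger's theorem in the form given by augmenting paths.

\begin{proposition}[Menger, Perfect \cite{Perfect}; see {\cite[Section~3.3]{Diestel}}]\label{prop:menger}
If no set of fewer than $j$ vertices meets all $A$--$Z$ paths, then $j$ disjoint $A$--$Z$ paths can be found in polynomial time. Given any $A$--$Z$ path, we may require one of the $j$ paths to end at its last vertex.
\end{proposition}

The hypothesis holds for $j=2$ when the graph is $2$-connected and $|A|,|Z|\ge2$. If it fails for $j=3$, then there are two vertices after whose deletion no component meets both $A$ and $Z$.

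\medskip\noindent\textbf{Parameterized algorithms.}
We use two standard results.

\begin{proposition}[\LC{} \cite{FLPSZ}]\label{prop:lc}
In deterministic time $2^{\Oh(\ell)}\poly$ one can find a cycle of length at least $\ell$ in an $n$-vertex graph, or report that there is none.
\end{proposition}

\begin{proposition}[Perfect hash families \cite{AYZ,NSS}]\label{prop:hash}
For an $n$-element set $V$, in deterministic time $2^{\Oh(\ell)}\poly$ one can list colorings $V\to\{1,\dots,\ell\}$ such that every set of at most $\ell$ elements is colored injectively by one of them.
\end{proposition}

\section{Cycles close to a template}

Let $X,Y\subseteq V(G)$ be disjoint and possibly empty. The \emph{clique template} on $X,Y$ consists of all pairs inside $X$ and all pairs inside $Y$. The \emph{bipartite template} consists of all pairs with one end in $X$ and the other in $Y$. For a template $T$, the graph $G+T$ has edge set $E(G)\cup T$, and its edges outside $E(G)$ are \emph{virtual}. In Sections~\ref{sec:vc} and~\ref{sec:dense}, the words ``neighbor'' and ``adjacent'' always refer to $G$.

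\begin{lemma}\label{lem:template}
Given a template $T$ and integers $L\ge3$ and $f\ge1$, in time $2^{\Oh(f)}\poly$ one can either find a cycle of length at least $L$ in $G+T$, or conclude that every cycle of length at least $L$ in $G$ has more than $f$ edges outside $T$.
\end{lemma}

\begin{proof}
Consider words whose letters are the vertices of $G$ and two wildcards $*_X$ and $*_Y$. Letters in $X\cup\{*_X\}$ have \emph{type} $X$, and letters in $Y\cup\{*_Y\}$ have \emph{type} $Y$. Two letters are \emph{compatible} if they are adjacent vertices of $G$, or if they have types that the template joins. These are equal types for the clique template and different types for the bipartite one. Given a coloring of $V(G)$ with $2f$ colors, call a word of length at least $L$ \emph{valid} if
\begin{itemize}
\item[(i)] cyclically consecutive letters are compatible,
\item[(ii)] the positions holding vertices receive pairwise distinct colors, and
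\item[(iii)] at most $|X|$ positions have type $X$, and at most $|Y|$ have type $Y$.
\end{itemize}
Replacing the wildcards of a valid word by distinct unused vertices of the same type gives a cycle of the same length in $G+T$. Dynamic programming over prefixes finds a valid word, if there is one, in time $2^{\Oh(f)}\poly$. A state consists of the first and last letters, the length, the set of colors used, and the two counts in (iii). We run it for all colorings from Proposition~\ref{prop:hash} with $\ell=2f$.

Suppose that a cycle $C$ of $G$ has length at least $L$ and at most $f$ edges outside $T$. Some coloring is injective on the ends of these edges. At every other vertex of $C$, both edges of $C$ lie in $T$. Replacing each such vertex by the wildcard of its type gives a valid word, so the search succeeds.
\end{proof}

\section{Graphs with small vertex covers}\label{sec:vc}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
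Put $Y=V(G)\setminus S$. A vertex of $Y$ is good and has all its neighbors in $S$, so it is nonadjacent to at most $r$ vertices of $S$. Let $C$ be a cycle of length at least $2d$ in any graph on $V(G)$ in which $Y$ is independent. Then $|C|\le 2|S|\le 2d+2r$ and
\begin{equation}\label{eq:Y}
|V(C)\cap Y|\ge d-r.
\end{equation}
Moreover, the number of edges of $C$ inside $S$ is $|V(C)\cap S|-|V(C)\cap Y|\le 2r$. Thus we may assume that $k\le2r$ and $|Y|\ge d-r$. By Proposition~\ref{prop:lc}, we may also assume that $d>4r$.

Let $X$ be the set of vertices of $S$ adjacent to at least half of $Y$. There are at most $r|Y|$ nonadjacent pairs between $S$ and $Y$, so $|S\setminus X|\le2r$. Let $T$ be the bipartite template on $X,Y$. An edge of $G$ outside $T$ lies inside $S$ or meets $S\setminus X$, so a solution has at most $6r$ such edges. Lemma~\ref{lem:template} therefore either shows that there is no solution or returns a cycle $C$ of length at least $2d+k$ in $G+T$.

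Suppose that $C$ has a virtual edge $xy$, with $x\in X$ and $y\in Y$, and orient $C$ so that $y=x^+$. The vertex $x$ has at least $|Y|/2>r$ neighbors in $Y$. If they all lie on $C$, their successors are more than $r$ vertices of $S$. Then some neighbor $w$ of $x$ has $w^+$ adjacent to $y$, and we apply (M1) to $x$ and $w$.

Otherwise $x$ has a neighbor $u\in Y\setminus V(C)$. By \eqref{eq:Y}, $C$ has more than $2r$ vertices $z\in Y\setminus\{y\}$. For at most $r$ of them $z^-$ is nonadjacent to $u$, and for at most $r$ of them $z^+$ is nonadjacent to $y$. We pick a $z$ of neither kind and replace $C$ by
\[x\,u\,z^-\bw{C}y\,z^+\fw{C}x.\]
In both cases the length is unchanged and the number of virtual edges drops. Repeating this gives a solution.
\end{proof}

\section{Almost Hamiltonian graphs}\label{sec:dense}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
We may assume that $2d+k\le n$ and, by Proposition~\ref{prop:lc}, that $d\ge60r$. A cycle of length at least $2d$ misses at most $2r$ vertices, so every good vertex has at least $d-2r$ neighbors on it.

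Let $T$ be the clique template on $V(G)\setminus B$ and $\emptyset$. Every cycle of $G$ has at most $2r$ edges outside $T$. By Lemma~\ref{lem:template}, either there is no solution or we obtain a cycle $C$ of length at least $2d+k$ in $G+T$.

\begin{claim}\label{cl:step}
If $C$ has a virtual edge, then in polynomial time we can find
\begin{itemize}
\item[(a)] a cycle on $V(C)$ in $G+T$ with fewer virtual edges, or
\item[(b)] an independent set of $G$ of size at least $d-2r$, or
\item[(c)] disjoint sets $X,Y$ of good vertices, each of size at least $d-17r$, with no edge of $G$ between them.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:step}]
Write $C=v_1\dots v_mv_1$, where $v_mv_1$ is virtual. Both $v_1$ and $v_m$ are good, so the sets
\[I=\{i: v_1v_{i+1}\in E(G)\},\qquad J=\{j: v_jv_m\in E(G)\}\]
are subsets of $\{1,\dots,m-1\}$ of size at least $d-2r$. If $i\in I\cap J$, then $v_1\dots v_i\,v_m\dots v_{i+1}\,v_1$ gives (a). So assume that $I\cap J=\emptyset$.

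Suppose that $i\in I$, $i-1\in J$, and $v_i$ is good. The cycle $C'=v_1\dots v_{i-1}\,v_m\dots v_{i+1}\,v_1$ has vertex set $V(C)\setminus\{v_i\}$ and fewer virtual edges than $C$. Let $A$ be the set of neighbors of $v_i$ on $C'$, and take successors along $C'$. If $A^+$ spans an edge of $G$, then (M2) gives (a). Otherwise $A^+$ gives (b).

Now suppose that there is no such $i$. Split $I$ into maximal intervals of consecutive integers. If $i$ is the first element of an interval, then $v_i\in B$ or $i-1\in\{0,\dots,m-1\}\setminus(I\cup J)$. The latter set has at most $(2d+2r)-2(d-2r)=6r$ elements, so there are at most $7r$ intervals. Hence the sets
\[X=\{v_i\notin B: i-2,\,i-1,\,i\in I\},\qquad Y=\{v_j\notin B: j-1\in J\}\]
satisfy $|X|\ge d-2r-14r-r=d-17r$ and $|Y|\ge d-3r$. Let $v_i\in X$ and $v_j\in Y$. Then $|i-j|\ge2$, because $I\cap J=\emptyset$. Also, $v_1$ is adjacent to $v_{i-1}$ and $v_{i+1}$, and $v_m$ is adjacent to $v_{j-1}$. If $v_iv_j\in E(G)$, then (a) is given by
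\begin{align*}
&v_1\dots v_i\;v_j\dots v_m\;v_{j-1}\dots v_{i+1}\;v_1 &&\text{if } i<j,\\
&v_1\dots v_{j-1}\;v_m\dots v_i\;v_j\dots v_{i-1}\;v_1 &&\text{if } j<i.
\end{align*}
If there is no such edge, we have (c).
\end{proof}

We apply the claim until $C$ becomes a solution or (b) or (c) occurs. In case (b), the complement of the independent set, together with $B$, is a vertex cover of size at most $d+5r$. Theorem~\ref{thm:vc} then solves the instance.

In case (c), let $T'$ be the clique template on $X,Y$. At most $36r$ vertices lie outside $X\cup Y$, and every edge of $G$ outside $T'$ meets one of them. By Lemma~\ref{lem:template} with $f=72r$, either there is no solution or we obtain a new cycle $C$ of length at least $2d+k$ in $G+T'$.

Let $uu^+$ be a virtual edge of $C$, say inside $X$. Note that $G+T'$ has no edge between $X$ and $Y$. So $u$ has at least $d-2r-36r>19r$ neighbors $w$ in $V(C)\cap X$, and their successors lie outside $Y$. There are at most $d+19r$ vertices outside $Y$, and $u^+$ is adjacent to at least $d$ of them. Hence $u^+w^+\in E(G)$ for one of these neighbors $w$, and (M1) reduces the number of virtual edges. Repeating this gives a solution.
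\end{proof}

\section{Pieces and detours}\label{sec:detours}

In this section and the next, $(G,B,d,k)$ is a large instance.

\subsection{The detour lemma}

Let $P$ be a path or a cycle in $G$. A \emph{tail} of $P$ is a path with only its first vertex on $P$, whose last vertex $x\notin V(P)$ is good and has all its good neighbors on $P$ or on the tail. We call $x$ the \emph{tip}. A path from $P$ to a good vertex $u\notin V(P)$, with only its first vertex on $P$, can be extended to a tail by greedily appending good vertices. The tip then lies in the same component of $G-B-V(P)$ as $u$.

\begin{lemma}\label{lem:detour}
Suppose we are given a tail of $P$ with tip $x$, and that the component $D$ of $G-V(P)$ containing $x$ includes no piece. Suppose also that
\begin{itemize}
\item[(i)] $P$ is a path of length less than $d+k$, or
\item[(ii)] $P$ is a cycle of length less than $2d+k$, and $x$ has fewer than $d-2k-1$ neighbors on $P$.
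\end{itemize}
Then in polynomial time we can replace a subpath of $P$ by a longer path with the same ends and with interior in $D$.
\end{lemma}

\begin{proof}
Let $x$ have $a$ neighbors on $P$ and $j$ good neighbors off $P$, so that $a+j\ge d$. If $j\le1$, then we are in case (i) and $2(a-1)\ge 2d-4\ge d+k$. So two neighbors of $x$ are consecutive on $P$, and we insert $x$ between them.

Let $j\ge2$. These $j$ neighbors lie on the tail. Let $z_0\dots z_h$ be the part of the tail from the first of them to $z_h=x$, and put $Z=\{z_0,\dots,z_h\}$. Then $G[Z]$ has a spanning cycle of length greater than $j$, so it joins any two of its vertices by a path of length at least $j/2$. It also joins $z_0$ to every other vertex $z_i$ by a path of length at least $j$. Indeed, if $z_g$ is the last neighbor of $x$ with $g<i$, then $z_0\dots z_g\,z_h\dots z_i$ contains $x$ and all its neighbors in $Z$.

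No two vertices meet all $V(P)$--$Z$ paths. Otherwise one of the at least three good vertices of $Z$ would lie in a piece disjoint from $P$, and this piece would be included in $D$. The tail contains a $V(P)$--$Z$ path ending at $z_0$. So Proposition~\ref{prop:menger} gives three disjoint $V(P)$--$Z$ paths, one of which ends at $z_0$. For each neighbor $v$ of $x$ on $P$ at which none of them starts, add the path $vx$. Call all these paths \emph{legs}. There are at least $a$ legs. They start at distinct vertices, and they are disjoint except that several may end at $x$. They have at least three different last vertices, and exactly one ends at $z_0$.

Order the legs by their first vertices along $P$, cyclically in case (ii). Two consecutive legs, joined through $G[Z]$, form a \emph{detour} that can replace the subpath of $P$ between them. Every detour has length at least $2$. It can be given length at least $2+j/2$ if its legs have different last vertices, and at least $2+j$ if one of these is $z_0$.

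In case (i) there are at least $a-1$ detours. At least two of them have legs with different last vertices, including one that uses the leg to $z_0$. Their total length is at least
\[2(a-1)+j+j/2\ \ge\ 3d/2-2\ \ge\ d+k.\]
In case (ii) there are at least $a$ detours. Two of them use the leg to $z_0$, and at least one other has legs with different last vertices. Since $j>2k$, their total length is at least
\[2a+2j+j/2\ >\ 2d+k.\]
In both cases the total exceeds the length of $P$. The subpaths to be replaced are edge-disjoint, so some detour is longer than its subpath.
\end{proof}

A \emph{traversal} of a piece $Q$ is a path between the two vertices of $N(Q)$ whose interior is nonempty and lies in $Q$. A piece is \emph{minimal} if it includes no other piece.

\begin{corollary}\label{cor:piece}
Given a minimal piece $Q$, in polynomial time one can find a traversal of length at least $d$ that has length at least $d+k$ or contains all good vertices of $Q$.
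\end{corollary}

\begin{proof}
Start with any traversal $P$. Suppose that $P$ is shorter than $d+k$ and misses a good vertex of $Q$. The component of $G-V(P)$ containing this vertex is a proper subset of $Q$, so it includes no piece. We grow a tail into this component and lengthen $P$ by Lemma~\ref{lem:detour}. The result is again a traversal, and we repeat.

A good vertex of $Q$ has at least $d-2$ good neighbors in $Q$. So a traversal containing all good vertices of $Q$ has at least $d-1$ inner vertices, and hence length at least $d$.
\end{proof}

\subsection{Instances that are not split}

\begin{proof}[Proof of Theorem~\ref{thm:nonsplit}]
Start with a cycle $C$ of length greater than $d$ in $G-B$. Whenever a longer cycle of $G$ is found below, we restart with it. We stop if $|C|\ge 2d+k$, so assume that $|C|<2d+k$. Let $U$ be the set of good vertices off $C$. If $U=\emptyset$, then $n\le 2d+p$, so assume that $U\ne\emptyset$.

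Since the instance is not split, every piece contains all but at most two good vertices. Hence every piece meets $C$. Call a vertex of $U$ \emph{rich} if it has at least $d-2k-1$ neighbors on $C$. For each tail that we build, Lemma~\ref{lem:detour} gives a longer cycle unless the tip is rich. We may also assume that no vertex of $U$ has two consecutive neighbors on $C$, since otherwise we insert it.

\begin{claim}\label{cl:rich}
For rich vertices $x$ and $y$, there are at least two neighbors $w$ of $x$ on $C$ such that $y$ has a neighbor $w'\in\{w^+,w^{++}\}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:rich}]
As $w$ ranges over the neighbors of $x$ on $C$, the pairs $\{w^+,w^{++}\}$ are disjoint. At most $d+3k$ vertices of $C$ are nonadjacent to $y$. So at least $d-2k-1-(d+3k)/2\ge2$ pairs contain a neighbor of $y$.
\end{proof}

Suppose that $G[U]$ has a component $F$ with at least two vertices. Growing a tail into $F$ gives a rich vertex $x\in F$. Growing a second tail from an edge between $C$ and $x$ gives a rich vertex $y\in F\setminus\{x\}$. With $w$ and $w'$ from Claim~\ref{cl:rich}, the path $w\,x\dots y\,w'$ through $F$ has length at least $3$. It replaces an arc of length at most $2$, so we get a longer cycle.

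We are left with the case that $U$ is independent. Then every vertex of $U$ has at least $d$ neighbors on $C$ and is rich. Fix $x\in U$, and let $A$ be its set of neighbors on $C$. If $A^+$ spans an edge, (M2) gives a longer cycle. Suppose next that $y\in U$ is adjacent to $v^+$ for some $v\in A$. Then $y\ne x$. Choose $w\neq v$ and $w'$ by Claim~\ref{cl:rich}. Since $w^+\ne v$, the sequence
\[v\,x\,w\bw{C}v^+\,y\,w'\fw{C}v\]
is a cycle. It gains $x$ and $y$ and loses at most $w^+$, so it is longer than $C$.

If none of these improvements applies, then $U\cup A^+$ is independent. Hence $S=B\cup(V(C)\setminus A^+)$ is a vertex cover, and $|S|\le |B|+|C|-d\le d+p$.
\end{proof}

\section{Split instances}\label{sec:split}

Now assume that the instance is split. Two pieces are \emph{apart} if they are disjoint and no edge joins them. All pieces can be listed in polynomial time. Take two pieces that witness the split, and choose a minimal piece inside each. Then keep adding minimal pieces that are apart from all those chosen so far, as long as possible. This gives pairwise apart minimal pieces $Q_1,\dots,Q_m$ with $m\ge2$. Every piece includes a minimal one, so
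\begin{equation}\label{eq:max}
\text{no piece is apart from all of } Q_1,\dots,Q_m.
\end{equation}

Let $H$ be obtained from $G$ by contracting each $Q_i$ to a vertex $q_i$, called a \emph{terminal}. Terminals have degree two and are pairwise nonadjacent. The graph $H$ is $2$-connected. Indeed, for a nonterminal $v$, the graph $H-v$ is a contraction of $G-v$. The graph $H-q_i$ is a contraction of $G-Q_i$. The latter is connected, because $G-N(Q_i)$ has a component other than $Q_i$, and each such component is adjacent to both vertices of $N(Q_i)$.

We \emph{lift} a cycle of $H$ to a cycle of $G$ by replacing the two edges at each of its terminals $q_i$ by a traversal of $Q_i$. With traversals of length at least $d$, a cycle of length at least $p$ through two terminals lifts to a solution, since $p+2(d-2)\ge 2d+k$.

\subsection{Rerouting through two terminals}

\begin{lemma}\label{lem:two}
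Given a cycle of length at least $8p$ in $H$, in polynomial time one can find a cycle of length at least $p$ in $H$ that contains at least two terminals.
\end{lemma}

\begin{proof}
If the given cycle has no terminal, join $N(q_1)$ to it by two disjoint paths, and close them through $q_1$ and the longer arc between their ends. So we have a cycle $C$ of length at least $4p$ through a terminal $q$. We may assume that $q$ is its only terminal. Let $R$ be the set of the $2p+1$ vertices within distance $p$ of $q$ along $C$. The path $C-R$ has more than $|B|$ vertices, so it contains a good vertex. Let $D$ be the component of $H-R$ containing this path.

\medskip\noindent\textbf{Case 1:} \emph{$D$ contains a terminal $q'$.}
A path in $D$ from $q'$ to $C$ contains an $N(q')$--$V(C)$ path that ends at some $v\notin R$. By Proposition~\ref{prop:menger}, there are two disjoint $N(q')$--$V(C)$ paths, ending at $v$ and at some other vertex $w$. Close them through $q'$ and through an arc of $C$ from $v$ to $w$ that contains $q$. This arc is longer than $p$, so we are done.

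\medskip\noindent\textbf{Case 2:} \emph{$D$ contains no terminal.}
The only terminal in $R$ is $q$, and $N(q)\subseteq R$. So no vertex of $D$ is adjacent to a terminal, and the vertices of $D$ have the same neighbors in $H$ as in $G$. Hence $F=H[D\setminus B]$ is a nonempty graph of minimum degree at least $d-2p$.

A \emph{candidate} is a component of $H-\{s,t\}$, for any two distinct vertices $s$ and $t$, that meets $F$ and avoids $\{q\}\cup N(q)$. One exists, as the choice $\{s,t\}=N(q)$ shows. Let $K$ be a smallest candidate, and note that $q\notin K\cup N(K)$. The set $K\cup N(K)$ contains a terminal $q'$, since otherwise $K$ would be a piece of $G$ violating \eqref{eq:max}.

Take any cycle $Z$ of $H$ through $q$ and $q'$. We are done unless $|Z|<p$. The cycle $Z$ contains $q'$ and both its neighbors, so it meets $K$. As it also contains $q$, it passes through both vertices of $N(K)$. The graph $F[V(F)\cap K]$ is nonempty and has minimum degree at least $d-2p-2$. After deleting $V(Z)$ it is still nonempty, with minimum degree at least $d-3p-2\ge2p$. So we can find in it a cycle $C'$ of length greater than $2p$ that is disjoint from $Z$.

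Suppose that two vertices meet all $V(C')$--$V(Z)$ paths in $H$. After deleting them, some component $K'$ meets $C'$ and avoids $Z$. Since $N(K)\subseteq V(Z)$, we have $K'\subseteq K\setminus V(Z)$. Then $K'$ is a smaller candidate than $K$, a contradiction.

Thus there are three disjoint $V(C')$--$V(Z)$ paths. The terminals $q$ and $q'$ divide $Z$ into two arcs, and two of the paths end on the same arc. Replace the part of that arc between their ends by these two paths and the longer arc of $C'$ between their first vertices. The new cycle contains $q$ and $q'$ and is longer than $p$.
\end{proof}

\subsection{Algorithm for split instances}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Apply Corollary~\ref{cor:piece} to every $Q_i$. If the traversal of some $Q_i$ has length at least $d+k$, then any cycle of $H$ through $q_i$ and another terminal lifts to a solution. Otherwise each traversal contains all good vertices of its piece, so $|Q_i|<d+p$ for all $i$. Therefore the length $\ell_i$ of a longest traversal of $Q_i$ satisfies $d\le\ell_i\le d+p$.

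\medskip\noindent\textbf{Computing longest traversals.}
Let $G_i$ consist of two copies of $G[Q_i\cup N(Q_i)]$ glued along $N(Q_i)$. Let $B_i$ consist of $N(Q_i)$ and both copies of $B\cap Q_i$. Then
\[\delta(G_i-B_i)\ge d-2,\qquad |B_i|\le2p,\qquad |V(G_i)|\le 2(d-2)+4p.\]
A cycle of $G_i$ of length at least $2d>|Q_i|+2$ meets both copies of $Q_i$, so it consists of two traversals. Thus a longest cycle of $G_i$ consists of two longest traversals. We find one by applying Theorem~\ref{thm:dense} with $r=2p$ to $(G_i,B_i,d-2,k')$ for $k'=0,\dots,2p+4$. From now on, cycles are lifted using longest traversals.

\medskip\noindent\textbf{Shortening the pieces.}
Put $\Delta=d-10p\ge0$. Subdivide edges of $H$ so that the two edges at each $q_i$ become a path of length $\ell_i-\Delta$. This length is between $10p$ and $11p$. Call the resulting graph $H'$; it has at most $n$ vertices. Its cycles correspond to the cycles of $H$. If a cycle of $H$ has $h$ terminals and its lift has length $L$, then the corresponding cycle of $H'$ has length $L-h\Delta$. By Proposition~\ref{prop:lc}, in time $2^{\Oh(p)}\poly$ we search $H'$ for a cycle of length at least
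\[L'=20p+k=2d+k-2\Delta.\]

If $G$ has a solution, the search succeeds. Indeed, a solution is too long to lie in any $Q_i\cup N(Q_i)$, so it avoids $Q_i$ or passes through it along a single traversal. It therefore contracts to a cycle of $H$ whose lift has length $L\ge2d+k$. If this cycle has $h\le2$ terminals, its length in $H'$ is $L-h\Delta\ge L'$. If $h\ge3$, its length in $H'$ is at least $30p\ge L'$.

Conversely, suppose that the search returns a cycle, and let $C$ be the corresponding cycle of $H$. If $C$ has at least two terminals, its lift has length at least $L'+2\Delta=2d+k$. Otherwise $|C|\ge L'-11p\ge 8p$, and Lemma~\ref{lem:two} gives a cycle that lifts to a solution.
\end{proof}

\section{Long Dirac Cycle: assembling the algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(G,B,k_0)$ be an input of \LDC{} with $G$ $2$-connected. Put
\[M=\min\{2\delta(G-B),\,n-|B|\},\qquad d=\lfloor M/2\rfloor,\qquad k=k_0+M-2d.\]
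Then $(G,B,d,k)$ is an instance whose solutions are exactly the required cycles, and $p\le k_0+|B|+5$.

If $d<10p$, then $2d+k<21p$ and Proposition~\ref{prop:lc} solves the instance. Otherwise the instance is large, and we test whether it is split by trying all pairs of vertices. If it is, we apply Theorem~\ref{thm:split}. If it is not, Theorem~\ref{thm:nonsplit} returns a solution or allows us to apply Theorem~\ref{thm:vc} or Theorem~\ref{thm:dense} with $r=p$. Every step is deterministic, and the total time is $2^{\Oh(p)}\poly=2^{\Oh(k_0+|B|)}\poly$.
\end{proof}

\section{Conclusion}

The proof takes exponential time only in Lemma~\ref{lem:template} and in the calls to \LC. We have not tried to optimize the constants. Ajaykrishnan, Lokshtanov, Saurabh, and Xue \cite{ELSX} recently gave a randomized $2^{o(\ell)}\poly$-time algorithm for \LC, based on a bound for tensor contraction. A positive answer to the following question would carry such improvements over to \LDC.

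\begin{problem}
Can \LDC{} on $2$-connected graphs be solved in polynomial time with an oracle for \LC{} that is asked only about lengths $\Oh(k+|B|+1)$?
\end{problem}

By the proof above, it would suffice to find such a reduction for the task in Lemma~\ref{lem:template}.

\end{document}
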